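\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\comod}{comod}
\newcommand{\kk}{\Bbbk}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\G}{\mathcal{GL}_2}
\newcommand{\SLm}{\mathcal{SL}_m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}

\title{Generic matrices and the cogroupoid of bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
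\subjclass{16T05, 16W50, 17B37}
\keywords{cogroupoid, universal quantum group, Artin--Schelter regular algebra,
Morita--Takeuchi equivalence, generic matrix}

\begin{document}

\begin{abstract}
We give a short proof, over any field, that all Artin--Schelter regular algebras of
dimension two have Morita--Takeuchi equivalent universal quantum groups. We show that the
relevant bi-Galois object is nonzero by writing down a module for it. The construction
rests on the fact that the inverse of a generic square matrix is generic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Manin's universal quantum groups \cite{Manin} of Artin--Schelter (AS)
regular algebras of dimension two, and the bi-Galois objects that link them. Two Hopf
algebras are called Morita--Takeuchi equivalent when their comodule categories are
monoidally equivalent. Working over an algebraically closed field, Raedschelders and Van
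den Bergh \cite[Theorem 7.2.3]{RVdB} proved that the universal quantum group of a Koszul
AS-regular algebra is determined up to such equivalence by the global dimension. Their
proof uses Tannaka--Krein reconstruction, quasi-hereditary coalgebras and a derived
equivalence. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite[Theorem 3.2.2]{HNUVVW}
found a second proof in dimension two, and their theorem is the one we reprove.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Over any field, if $A$ and $B$ are AS-regular algebras of dimension two, then Manin's
universal quantum groups $\uaut^l(A)$ and $\uaut^l(B)$ are Morita--Takeuchi equivalent.
\end{introthm}

The algebras $A$ and $B$ are encoded by invertible matrices $E$ and $F$. The theory of
Schauenburg \cite{Sch} and Bichon \cite{Bichon14} reduces the theorem to the non-vanishing
of an algebra $\G(E,F)$ given by generators and relations; see \cite{HNVVW} for the role of
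this condition in higher dimension. The difficult case is that of matrices of different
sizes, where $\G(E,F)$ has no nonzero finite-dimensional module. In \cite{HNUVVW} the change
of size is supplied by \cite[Proposition 3.4]{Bichon03}, which links $F$ to a $2\times2$
matrix whose parameter $q$ solves a trace equation. Bichon proves that result by normalizing
$F$ and applying Bergman's diamond lemma (see also \cite{Mrozinski} for a related
non-vanishing result). A second step \cite[Lemma 3.2.3]{HNUVVW} links matrices of equal size,
by iterating $M\mapsto E^{-T}(M^{-1})^TF^T$ on scalar matrices to build a graded module.

We replace both steps by one construction, Lemma \ref{lem:key}. Choose vector spaces $U_n$
whose dimensions satisfy $c_{n+1}+c_{n-1}=lc_n$, where $l$ is the size of $F$. Generic
\emph{square} matrices $U_n^{l}\to U_{n+1}\oplus U_{n-1}$ then add up to an invertible
$2\times l$ matrix of operators on $\bigoplus_n U_n$. Inverting and transposing this matrix
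merely produces new independent generators of the field of coefficients. The operation is
therefore induced by a field automorphism, and this automorphism provides the quantum
determinant. No rewriting system, normal form for $F$ or parameter $q$ is needed. The proof
of Theorem \ref{intro:main} quotes two results, both also used in \cite{HNUVVW}: Zhang's
presentation of the algebras, and the general passage from a connected cogroupoid to a
monoidal equivalence. Everything else is proved here.

The cogroupoid $\G$, the reduction to non-vanishing, and the idea of building a module from
the inverse-transpose operation all come from \cite{HNUVVW}. The recurrence for $c_n$ is the
one behind the Hilbert series $1/(1-lt+t^2)$ in \cite{Zhang}, and the shape of our blocks
imitates the Clebsch--Gordan rule. The birational maps generated by inversion and partial
transposition are familiar from the study of vertex models \cite{BMV}. We have not seen
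generic blocks used in this way to prove that a bi-Galois object is nonzero.

The last section is independent of Theorem \ref{intro:main}. It shows that the twisting
theorem of \cite{HNUVVW} does not require the pivotal structures developed there.

\begin{introthm}[Theorem \ref{thm:twist}]
If $e$ is an $m$-preregular form and $\sigma$ is a $2$-cocycle on its universal Hopf algebra
$\SLm(e)$, then the twisted form $e_\sigma$ is preregular and
$\SLm(e_\sigma)\cong\SLm(e)^\sigma$.
\end{introthm}

\section{Preliminaries}

We work over an arbitrary field $\kk$. Algebras and their homomorphisms are unital, so an
algebra that maps to a nonzero algebra is nonzero. For a matrix $M=(m_{ij})$ over an algebra
and an element $d$, we write $dM=(dm_{ij})$ and $Md=(m_{ij}d)$. A rectangular matrix is
\emph{invertible} if it has a two-sided inverse. We use the rule $(MN)^T=N^TM^T$ only when
the entries of $M$ commute with those of $N$.

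\subsection{AS-regular algebras and their universal quantum groups}

A connected graded algebra $A$ is \emph{AS-regular of dimension $d$} if it has global
dimension $d$ and $\operatorname{Ext}^*_A(\kk,A)$ is one-dimensional and concentrated in
homological degree $d$. As in \cite{HNUVVW}, these algebras are generated in degree one, and
no growth or noetherian condition is imposed. For $E\in\GL_p(\kk)$, put
\[
A(E)=\kk\langle x_1,\dots,x_p\rangle/(r_E),\qquad r_E=\sum_{i,j}E_{ij}x_ix_j,\qquad \deg x_i=1.
\]

\begin{thm}[{\cite[Theorem 0.1]{Zhang}}]\label{thm:zhang}
Every AS-regular algebra of dimension two is isomorphic, as a graded algebra, to $A(E)$ for
some $p\ge2$ and $E\in\GL_p(\kk)$.
\end{thm}

\begin{defn}
A \emph{graded coaction} of a Hopf algebra $H$ on a graded algebra $A$ is an algebra map
$A\to H\otimes A$ that makes every $A_n$ a left $H$-comodule. \emph{Manin's universal quantum
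group} $\uaut^l(A)$ is a Hopf algebra with a graded coaction $\rho$ such that every graded
coaction of a Hopf algebra $H$ on $A$ equals $(f\otimes\id)\rho$ for a unique Hopf algebra
map $f\colon\uaut^l(A)\to H$.
\end{defn}

\subsection{Cogroupoids}

\begin{defn}[{\cite{Bichon14}}]
A \emph{cogroupoid} $\mathcal C$ has a set of objects, an algebra $\mathcal C(X,Y)$ for each
pair of objects, algebra maps
\[
\Delta\colon\mathcal C(X,Y)\to\mathcal C(X,Z)\otimes\mathcal C(Z,Y),\qquad
\varepsilon\colon\mathcal C(X,X)\to\kk
\]
that are coassociative and counital, and linear maps
$S\colon\mathcal C(X,Y)\to\mathcal C(Y,X)$ such that
\begin{equation}\label{eq:antipode}
\sum S(h_1)h_2=\varepsilon(h)1,\qquad \sum h_1S(h_2)=\varepsilon(h)1
\end{equation}
whenever $h\in\mathcal C(X,X)$ and
$\Delta(h)=\sum h_1\otimes h_2\in\mathcal C(X,Y)\otimes\mathcal C(Y,X)$.
It is \emph{connected} if every $\mathcal C(X,Y)$ is nonzero.
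\end{defn}

\begin{thm}[{\cite{Sch}, \cite[Theorem 2.10]{Bichon14}}]\label{thm:bichon}
For any objects $X,Y$ of a connected cogroupoid $\mathcal C$, there is a $\kk$-linear monoidal
equivalence between the categories of right comodules over the Hopf algebras
$\mathcal C(X,X)$ and $\mathcal C(Y,Y)$.
\end{thm}

\section{The cogroupoid of bilinear forms}

We first set up the cogroupoid and identify its Hopf algebras. We then prove that it is
connected.

\subsection{Presentation and structure maps}

The two lemmas of this subsection are special cases of results in \cite[\S3.1]{HNUVVW} and
\cite[Theorem 5.33]{CWW}. For bilinear forms they have short direct proofs.

\begin{defn}
Let $E\in\GL_p(\kk)$ and $F\in\GL_l(\kk)$, with $p,l\ge2$. The algebra $\G(E,F)$ is generated
by the entries of a $p\times l$ matrix $\bA$ and an $l\times p$ matrix $\bB$, together with
mutually inverse elements $D^{\pm1}$, subject to
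\begin{equation}\label{eq:rel}
\bA\bB=I_p,\qquad \bB\bA=I_l,\qquad \bA^TE\bA=DF.
\end{equation}
\end{defn}

Thus an algebra map $\G(E,F)\to R$ amounts to an invertible $p\times l$ matrix $\bA$ over $R$
and a unit $D\in R$ with $\bA^TE\bA=DF$. Multiplying this relation on the right by $\bB$
gives, in turn,
\begin{equation}\label{eq:B}
\bB=D^{-1}F^{-1}\bA^TE,\qquad \bB^T=D^{-1}E^T\bA F^{-T},\qquad \bB^TF^T\bB=D^{-1}E^T.
\end{equation}
In particular, $\bB^T$ is invertible, and $D^{\pm1}$ and the entries of $\bA$ generate
$\G(E,F)$. In \cite{HNUVVW} the last identity of \eqref{eq:B} is imposed in place of
$\bB\bA=I_l$. This gives the same algebra, because the first identity of \eqref{eq:B} is
derived without using $\bB\bA=I_l$, and implies it.

\begin{lemma}\label{lem:cogroupoid}
The algebras $\G(E,F)$ form a cogroupoid $\G$, in which each
$S\colon\G(F,E)\to\G(E,F)^{\op}$ is an algebra map.
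\end{lemma}

\begin{proof}
Over $\G(E,F)\otimes\G(F,G)$, the matrices $\bA_1=(a_{ij}\otimes1)$ and
$\bA_2=(1\otimes a_{ij})$ are invertible, and the entries of one commute with those of the
other. Hence
\[
(\bA_1\bA_2)^TE\,\bA_1\bA_2=\bA_2^T(D\otimes1)F\bA_2=(D\otimes D)G,
\]
so $\Delta(\bA)=\bA_1\bA_2$ and $\Delta(D)=D\otimes D$ define an algebra map on $\G(E,G)$.
Likewise $\varepsilon(\bA)=I$ and $\varepsilon(D)=1$ define one on $\G(E,E)$. These maps are
coassociative and counital on $\bA$ and $D^{\pm1}$, hence everywhere.

The product of matrices over an opposite algebra is $M\circ N=(N^TM^T)^T$. By \eqref{eq:B},
the matrix $\bB$ is therefore invertible over $\G(E,F)^{\op}$, and
$\bB^T\circ F\circ\bB=(\bB^TF^T\bB)^T=D^{-1}E$. So $S(\bA)=\bB$ and $S(D)=D^{-1}$ define an
algebra map $\G(F,E)\to\G(E,F)^{\op}$. Since $S$ reverses products, the elements $h$
satisfying \eqref{eq:antipode} form a subalgebra. It contains $D^{\pm1}$, and it contains the
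entries of $\bA$ by the first two relations in \eqref{eq:rel}.
\end{proof}

\begin{lemma}\label{lem:manin}
The Hopf algebra $\G(E,E)$ is Manin's universal quantum group $\uaut^l(A(E))$.
\end{lemma}

\begin{proof}
Let $H$ be a Hopf algebra. A left $H$-comodule structure on $A(E)_1$ has the form
$x_i\mapsto\sum_jm_{ij}\otimes x_j$, where $\Delta(m_{ij})=\sum_sm_{is}\otimes m_{sj}$ and
$\varepsilon(m_{ij})=\delta_{ij}$. The matrix $M=(m_{ij})$ has inverse $(S(m_{ij}))$. The
induced coaction on the free algebra sends $r_E$ to $\sum_{s,t}(M^TEM)_{st}\otimes x_sx_t$.
It descends to $A(E)$ if and only if $M^TEM=dE$ for some $d\in H$. In that case
$r_E\mapsto d\otimes r_E$, so $d$ is uniquely determined and group-like, hence invertible.

It follows that $\bA$ defines a graded coaction of $\G(E,E)$, and that any graded coaction of
$H$ is induced by a unique algebra map $\G(E,E)\to H$, namely $\bA\mapsto M$, $D\mapsto d$.
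This map respects $\Delta$ and $\varepsilon$ on generators, so it is a Hopf algebra map.
\end{proof}

\subsection{Connectivity via generic matrices}

Throughout this subsection, $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{thm}\label{thm:main}
The cogroupoid $\G$ is connected. Consequently, $\uaut^l(A)$ and $\uaut^l(B)$ are
Morita--Takeuchi equivalent for all AS-regular algebras $A$ and $B$ of dimension two.
\end{thm}

\begin{proof}
By Lemma \ref{lem:key} below, $\G(J,F)\ne0$ for every object $F$. The algebra maps
\[
S\colon\G(E,J)\to\G(J,E)^{\op},\qquad \Delta\colon\G(E,F)\to\G(E,J)\otimes\G(J,F)
\]
show first that $\G(E,J)\neq0$, and then that $\G(E,F)\neq0$, for all $E$ and $F$. By
Theorem \ref{thm:zhang} and Lemma \ref{lem:manin}, the two quantum groups have the form
$\G(E,E)$ and $\G(F,F)$. Now apply Theorem \ref{thm:bichon}.
\end{proof}

\begin{lemma}\label{lem:key}
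For every $l\ge2$ and $F\in\GL_l(\kk)$, the algebra $\G(J,F)$ has a nonzero module.
\end{lemma}

\begin{proof}
\emph{Step 1: a generic invertible $2\times l$ matrix.}
Define integers $c_n$, for $n\in\mathbb Z$, by
\[
c_0=c_1=1,\qquad c_{n+1}+c_{n-1}=l\,c_n.
\]
They are all positive: since $l\ge2$, induction gives $c_{n+1}\ge c_n\geq 1$ for $n\ge0$, and
$c_{-n}=c_{n+1}$ by symmetry. For each $n$, let $X_n$ be a square matrix of size $lc_n$, the
entries of all these matrices being independent commuting indeterminates. Let $K$ be the field
of rational functions over $\kk$ in these indeterminates, and put
\[
U_n=K^{c_n},\qquad U=\bigoplus_{n\in\mathbb Z}U_n.
\]
As $\det X_n\ne0$, the recurrence lets us regard $X_n$ as an isomorphism
\[
X_n\colon U_n^{l}\longrightarrow U_{n+1}\oplus U_{n-1}.
\]
The direct sum of these maps is an isomorphism $U^l\to U\oplus U$, that is, an invertible
$2\times l$ matrix $\bX=(x_{ij})$ over $\End_K(U)$. Its inverse $\bY=(y_{ji})$ is the direct
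sum of the $X_n^{-1}$. The entries are homogeneous operators:
\[
\deg x_{1j}=\deg y_{j2}=1,\qquad \deg x_{2j}=\deg y_{j1}=-1.
\]
Put $\bX'=J\bY^TF^T$. Explicitly,
\begin{equation}\label{eq:Xprime}
x'_{1j}=\sum_sF_{js}\,y_{s2},\qquad x'_{2j}=\sum_sF_{js}\,y_{s1}.
\end{equation}
Then $x'_{ij}$ has the same degree as $x_{ij}$, and
\begin{equation}\label{eq:form}
(\bX')^TJ\,\bX=F\,\bY J^2\,\bX=F.
\end{equation}

\emph{Step 2: $\bX'$ is again generic.}
By the \emph{coefficients} of a $K$-linear operator of degree $d$ on $U$, we mean the entries
of its matrices $U_n\to U_{n+d}$, for all $n$. Call a family of elements of $K$ \emph{free} if
it is algebraically independent over $\kk$ and generates the field $K$ over $\kk$.

The coefficients of the $x_{ij}$ are the entries of the $X_n$, each listed once, so they form
a free family. The coefficients of the $y_{ji}$ are the entries of the $X_n^{-1}$, each listed
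once, and this family is also free. Indeed, for $n$ in any finite set, the entries of the
$X_n^{-1}$ generate the same field as those of the $X_n$, and their number is the transcendence
degree of that field. By \eqref{eq:Xprime}, the coefficients of the $x'_{ij}$ are obtained by
dividing those of the $y_{ji}$ into $l$-tuples and applying $F\in\GL_l(\kk)$ to each tuple.
So they too form a free family.

Hence there is a $\kk$-automorphism $\varphi$ of $K$ that sends each coefficient of each
$x_{ij}$ to the coefficient of $x'_{ij}$ in the same position. Let $\theta\colon U\to U$ apply
$\varphi$ to every coordinate. Then $\theta$ is a $\kk$-linear bijection, and
$\theta x_{ij}=x'_{ij}\theta$. Equivalently,
\begin{equation}\label{eq:theta}
x_{ij}\theta^{-1}=\theta^{-1}x'_{ij}\qquad\text{in }\End_\kk(U).
\end{equation}

\emph{Step 3: the module.}
Over $\End_\kk(U)$, set
\[
\bA=\theta^{-1}\bX,\qquad \bB=\bY\theta,\qquad D=\theta^{-2}.
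\]
The matrices $\bA$ and $\bB$ are mutually inverse, and $D$ is a unit. By \eqref{eq:theta} and
\eqref{eq:form},
\[
\bA^TJ\bA=\theta^{-1}\,\bX^T\theta^{-1}J\,\bX=\theta^{-2}(\bX')^TJ\,\bX=DF.
\]
These are the relations \eqref{eq:rel}, so $U\ne0$ is a $\G(J,F)$-module.
\end{proof}

\begin{Ex}
For $l=2$, every $c_n$ equals $1$ and every $X_n$ is a generic $2\times2$ matrix. For $l=3$,
the dimensions $c_n$ are $\dots,13,5,2,1,1,2,5,13,\dots$. The space $U$ and the matrix $\bX$
depend only on $l$; the form $F$ enters only through the automorphism $\varphi$.
\end{Ex}

\begin{remark}
The theorem also holds for right coactions. Indeed,
$\uaut^r(A(E))\cong\uaut^l(A(E^T))^{\op,\mathrm{cop}}$, and reversing all products and
coproducts in a connected cogroupoid gives a connected cogroupoid.
\end{remark}

\section{Preregular forms and their 2-cocycle twists}

In this section we reprove \cite[Theorem 4.2.9]{HNUVVW}. A description of preregularity by
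radicals replaces the pivotal structures used there. The second half of the proof, which uses
the universal property, is the argument of \cite{HNUVVW} in condensed form.

\subsection{Preregularity in terms of radicals}

Let $V$ be a finite-dimensional vector space, let $m\ge2$, and put $W=V^{\otimes(m-1)}$. A
form $e\colon V^{\otimes m}\to\kk$ gives pairings $V\otimes W\to\kk$ and $W\otimes V\to\kk$,
and hence maps $\lambda,\mu\colon V\to W^*$, where $\lambda(v)=e(v\otimes-)$ and
$\mu(v)=e(-\otimes v)$. The form is \emph{preregular} if $\lambda$ is injective and
$\mu=\lambda P$ for some $P\in\GL(V)$. The \emph{radical} of a pairing in one factor is the
space of vectors that pair to zero with the whole of the other factor.

\begin{lemma}\label{lem:radical}
The form $e$ is preregular if and only if its two pairings have zero radical in $V$ and the
same radical in $W$.
\end{lemma}

\begin{proof}
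Preregularity says that $\lambda$ and $\mu$ are injective and have the same image. Their
kernels are the radicals in $V$, and their images are the annihilators of the radicals in $W$.
\end{proof}

For preregular $e$, Bichon and Dubois-Violette \cite[Theorem 5]{BDV} construct a Hopf algebra
$\SLm(e)$ that is universal among Hopf algebras with a right coaction on $V$ making $e$
colinear. It is generated by the entries of the coefficient matrix $\bA$ of $V$ and of
$S(\bA)$, and $S^2(\bA)=P^{-1}\bA P$. In particular, its antipode is bijective.

\subsection{Twisting}

We recall the standard facts on cocycle twists \cite{Doi,Sch}. A $2$-cocycle $\sigma$ on a
Hopf algebra $H$ gives a Hopf algebra $H^\sigma$, with the same coalgebra and the product
$\sum\sigma(x_1,y_1)x_2y_2\sigma^{-1}(x_3,y_3)$. The identity functor
$\Omega\colon\comod(H)\to\comod(H^\sigma)$ is a monoidal equivalence, with structure maps
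\[
\Omega(M)\otimes\Omega(N)\to\Omega(M\otimes N),\qquad
u\otimes v\mapsto\sum\sigma^{-1}(u_1,v_1)\,u_0\otimes v_0.
\]
For a colinear form $e$, the twisted form $e_\sigma$ is the composite
$\Omega(V)^{\otimes m}\cong\Omega(V^{\otimes m})\xrightarrow{\Omega(e)}\kk$. Twisting by the
cocycle $\sigma^{-1}$ on $H^\sigma$ undoes both constructions. A cocycle can be pulled back
along a Hopf algebra map, and that map remains a Hopf algebra map between the two twists.

\begin{thm}\label{thm:twist}
Let $e\colon V^{\otimes m}\to\kk$ be preregular, and let $\sigma$ be a $2$-cocycle on
$H=\SLm(e)$. Then $e_\sigma$ is preregular, and $\SLm(e_\sigma)\cong H^\sigma$ as Hopf
algebras.
\end{thm}

\begin{proof}
Finite-dimensional $H$-comodules have left and right duals, since the antipode is bijective.
Through $\Omega$, so do finite-dimensional $H^\sigma$-comodules. In either category, the
radicals of a colinear pairing $M\otimes N\to\kk$ are the kernels of the associated morphisms
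$M\to N^*$ and $N\to{}^*M$. A monoidal equivalence preserves duals and kernels, so $\Omega$
carries the radicals of $e$ to those of $e_\sigma$, where $\Omega(W)$ is identified with
$\Omega(V)^{\otimes(m-1)}$ by the structure maps. By Lemma \ref{lem:radical}, $e_\sigma$ is
preregular.

Put $L=\SLm(e_\sigma)$. Universality gives a Hopf algebra map $h\colon L\to H^\sigma$
compatible with the coactions on $V$. Let $\tau=\sigma^{-1}\circ(h\otimes h)$. Then $h$ is also
a Hopf algebra map $L^\tau\to H$, and $(e_\sigma)_\tau=(e_\sigma)_{\sigma^{-1}}=e$. Thus $e$
is $L^\tau$-colinear, and universality of $H$ gives $g\colon H\to L^\tau$, compatible with the
coactions and satisfying $hg=\id$. It follows that $\tau^{-1}\circ(g\otimes g)=\sigma$, so $g$
is also a Hopf algebra map $H^\sigma\to L$. Universality of $L$ now gives $gh=\id$.
\end{proof}

\end{document}
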